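# The ideals of all Kalman varieties, over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minors of any given size of the Kalman matrix generate a prime ideal, over any field. We determine minimal generators, the Hilbert series, the projective dimension and the regularity of all these ideals. We prove the exact sequence conjectured by Sam in every characteristic and extend it to all higher Kalman varieties. We also prove the conjecture of Ottaviani and Sturmfels that the $2\times2$ minors have a radical lexicographic initial ideal.

## 1. Introduction

Let $\Bbbk$ be a field, let $1\le s\le d<n$, and put $m=n-d$. The Kalman variety $\mathcal K_{s,d,n}$ consists of the $n\times n$ matrices that have, over $\bar\Bbbk$, an $s$-dimensional invariant subspace inside $\langle e_1,\dots,e_d\rangle$. This condition involves only the first $d$ columns. We write these as $\binom AC$, where $A=(a_{ij})$ is $d\times d$ and $C=(c_{ij})$ is $m\times d$ with rows $c_1,\dots,c_m$. Put $R=\Bbbk[A,C]$. The (reduced) Kalman matrix is
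$$
\mathsf K=\begin{pmatrix}C\\ CA\\ \vdots\\ CA^{d-1}\end{pmatrix}.
$$
Its row number $im+j$ is $c_jA^i$. Let $I_r\subset R$ be the ideal of its $r\times r$ minors, with $I_0=R$ and $I_{d+1}=0$. Put
$$
O_r=R/I_{r+1},\qquad X_r=\{(A,C):\operatorname{rank}\mathsf K\le r\}.
$$
By [OS, Theorem 4.5], the affine cone over $\mathcal K_{s,d,n}$ is the product of $X_{d-s}$ with an affine space.

### Previous results

* Ottaviani and Sturmfels [OS, Theorem 3.2] proved that $I_d$ is prime when $d=2$, and found its minimal generators, Gröbner basis and Hilbert series. They conjectured that $I_d$ is always prime. They also observed that $I_2$ appears to be prime for all $d$, and conjectured that its lexicographic initial ideal is radical [OS, §4].
* Sam [S] found the minimal free resolution for $d=2$ and the equations for $d=3$, in all characteristics. In characteristic $0$ he found the equations for $s=d-1$ and proved that the normalizations of all Kalman varieties have rational singularities. For $s=1$ he conjectured a long exact sequence and the values of the projective dimension and regularity [S, Conjecture 3.1], and proved these for $d\le3$. He left open the vanishing of higher direct images for the standard desingularization in positive characteristic [S, Remark 2.2], and the Cohen–Macaulay property for $n=d+1$, $s>1$ [S, §1.1].
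* Huang [H] proved Sam's conjecture in characteristic $0$. In that characteristic Huang deduced that $I_d$ is prime and found its minimal generators. This is the case $s=1$.

Later work treats tensors and nonlinear constraints [OSh, SSV, SSW]. To my knowledge, the ideal of $\mathcal K_{s,d,n}$ was not known for $2\le s\le d-2$ in any characteristic, nor for $d\ge4$ and $s<d$ in positive characteristic, apart from special cases such as hypersurfaces.

### New results

All four theorems hold over every field and for all $d,m\ge 1$.

**Theorem A.** *For $1\le r\le d$, the ideal $I_r$ is prime. It is minimally generated by the $\binom dr m^r$ minors of $\mathsf K$ with arbitrary columns and with rows $\rho_1<\dots<\rho_r$ satisfying*
$$
\rho_i-\rho_{i-1}\le m\qquad(1\le i\le r,\ \ \rho_0=0).
$$

**Theorem B.** *Let $0\le r<d$.*

1. *We have $\operatorname{pd}_R O_r=dm-r$ and $\operatorname{reg}O_r=dr-\binom r2$. In particular, $O_r$ is Cohen–Macaulay if and only if $m=1$ or $r=0$.*
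2. *Let $[v^a]$ denote the coefficient of $v^a$. Define $D(u)$ and $\gamma_0,\dots,\gamma_d\in\mathbb Q(q,z)$ by*
$$
D(u)=\det\Big([v^a]\,(1+v)^b\big(1-uq^b(1-z-zv)^m\big)\Big)_{0\le a,b<d}
=\sum_{k=0}^d\gamma_k\prod_{i=0}^{d-k-1}(1-uq^i).
$$
*If $q$ records the degree in $A$ and $z$ the degree in $C$, then the Hilbert series of $O_r$ is*
$$
\frac{\gamma_0+\dots+\gamma_r}{(1-q)^{d^2}(1-z)^{dm}}.
$$
*For the classical Kalman variety, $r=d-1$, the numerator is $1-D(1)$.*

For $d=2$ and $q=z$, the last numerator is $(1+(m+1)z)(1-z)^m-z(1-z)^{2m}$, in agreement with [OS, Theorem 3.2].

Let $N_r$ be the normalization of $O_r$. Let $Z^r\to X_r$ be the standard desingularization. Its points are the triples $(A,C,G)$, where $G$ is an $r$-dimensional $A$-stable space of row vectors containing $c_1,\dots,c_m$.

**Theorem C.**

1. *We have $H^p(Z^r,\mathcal O)=0$ for $p>0$. The ring $N_r$ is Cohen–Macaulay, of regularity $r(d-r)$ over $R$.*
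2. *Let $1\le s\le d$ and $B_j=N_{d-j}\big(-\binom j2\big)$. Let $W$ be the graded vector space with basis $y_0,\dots,y_{s-1}$, where $\deg y_i=-i$. There is an exact sequence of graded $R$-modules*
$$
0\to O_{d-s}\big(-\tbinom s2\big)\to B_s\to B_{s+1}\otimes W\to B_{s+2}\otimes \operatorname{Sym}^2W\to\dots\to B_d\otimes \operatorname{Sym}^{d-s}W\to0 .
$$

For $s=1$ this is the sequence conjectured by Sam. Theorem B(1) then gives his conjectured projective dimension and regularity. Theorems C(1) and B(1) also settle the two questions he left open.

**Theorem D.** *Let $d\ge2$, and order the variables by reading $\binom AC$ row by row. The lexicographic initial ideal of $I_2$ is radical. It is generated by the monomials*
$$
c_{ip}c_{jp'}\qquad(i<j,\ p<p'),
$$
$$
a_{1p_1}\cdots a_{kp_k}\,c_{jk}\,c_{ip_{k+1}}\qquad(1\le k<d,\ \ p_1<\dots<p_{k+1},\ \ 1\le i,j\le m).
$$

The proofs in [S] and [H] use Bott's theorem to compute resolutions of the normalizations. We instead refine the rank stratification by the Hermite indices of control theory [K]. This gives a filtration of $R$ by radical ideals whose successive quotients are Cohen–Macaulay modules generated by minors. We do not determine the full minimal free resolutions.

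The objects and maps in the theorems are defined over the prime field and commute with field extension. We therefore assume from now on that $\Bbbk$ is algebraically closed.

## 2. A vanishing theorem

Let $V=\Bbbk^d$ be the space of row vectors, with $A$ acting on the right. Let $\mathrm{Fl}$ be the variety of complete flags $F_\bullet$ in $V$. We also write $F_i$ for the tautological bundles, and put
$$
F_i^\perp=(V/F_i)^*,\qquad L_i=(F_i/F_{i-1})^*,\qquad L_\nu=\bigotimes_i L_i^{\nu_i}\quad(\nu\in\mathbb Z^d).
$$
The weight $\nu$ is *dominant* if $\nu_1\ge\dots\ge\nu_d$. Let
$$
Y=Y_d=\{(A,F_\bullet):F_iA\subseteq F_i\text{ for all }i\}.
$$
This is a vector bundle over $\mathrm{Fl}$. Let $t_i\in H^0(Y,\mathcal O)$ be the eigenvalue of $A$ on $F_i/F_{i-1}$. Pullbacks of bundles are denoted by the same letters.

A sheaf is *acyclic* if its higher cohomology vanishes. A sheaf with a finite filtration, or a finite left resolution, by acyclic sheaves is acyclic.

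The subbundle $\{t_1=\dots=t_d=0\}$ of $Y$ is $T^*\mathrm{Fl}$. We use two known facts, valid in all characteristics.

* For dominant $\nu$, the bundle $L_\nu$ is acyclic on $T^*\mathrm{Fl}$. See [B] in characteristic $0$, and [KLT, Theorem 2] in general; every prime is good in type A.
* The map $\Bbbk[A]\to H^0(T^*\mathrm{Fl},\mathcal O)$ is surjective, because $T^*\mathrm{Fl}$ is a resolution of the nilpotent cone and that cone is normal [BK, §5.3].

**Lemma 2.1.** *For dominant $\nu$, the bundle $L_\nu$ is acyclic on $Y$. The map $\Bbbk[A][t_1,\dots,t_d]\to H^0(Y,\mathcal O)$ is surjective.*

*Proof.* Regard $\mathcal O_Y$ as a graded algebra on $\mathrm{Fl}$, and filter it by the powers of $(t_1,\dots,t_d)$. The filtration is finite in each degree, and the associated graded algebra is $\Bbbk[t_1,\dots,t_d]\otimes\mathcal O_{T^*\mathrm{Fl}}$. Apply the two facts above. ∎

The next lemma is a variant of an argument of Demazure and Broer; compare [KLT, §3.2]. Let $s_i$ be the transposition $(i,i+1)$.

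**Lemma 2.2.** *Let $\mathcal E$ be a vector bundle pulled back from the variety of flags with $F_i$ omitted. If $|\nu_i-\nu_{i+1}|=1$, then $H^p(Y,L_\nu\otimes\mathcal E)\cong H^p(Y,L_{s_i\nu}\otimes\mathcal E)$ for all $p$.*

*Proof.* Let $Y'$ parametrize a matrix $A$ together with an $A$-stable flag with $F_i$ omitted. Let $\pi:\mathbb P\to Y'$ be the bundle of lines in $\mathcal V=F_{i+1}/F_{i-1}$. Then $Y\subset\mathbb P$ is the zero divisor of the section of
$$
\mathcal Hom(F_i/F_{i-1},F_{i+1}/F_i)=\omega_\pi^{-1}
$$
induced by $A$. So for each line bundle $L$ on $\mathbb P$ there is an exact sequence
$$
0\to\omega_\pi\otimes L\to L\to L|_Y\to0.
$$

If $L=L_i$, the left term has degree $-1$ on the fibres. Hence $R\pi_*(L_i|_Y)=\pi_*L_i=\mathcal V^*$.

If $L=L_{i+1}$, the middle term has degree $-1$ on the fibres. Hence $R\pi_*(L_{i+1}|_Y)$ is concentrated in degree $0$, where it equals
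$$
R^1\pi_*(\omega_\pi\otimes L_{i+1})=(\pi_*L_{i+1}^{-1})^*=\mathcal V^*.
$$

The two bundles in the statement are $L_i$ and $L_{i+1}$ tensored with one and the same bundle from $Y'$. The projection formula finishes the proof. ∎

**Proposition 2.3.** *Let $0\le k\le d$. Let $\mathcal E$ be a finite tensor product of bundles $\bigwedge^aF_l^*$ and $\operatorname{Sym}^aF_l^*$, for various $a\geq 0$ and $l\le k$. Then $\mathcal E\otimes\bigwedge^bF_k^\perp$ is acyclic on $Y$ for every $b\ge0$.*

*Proof.* For $a>0$, the Koszul complex is a left resolution of $\operatorname{Sym}^aF_l^*$ by the bundles $\bigwedge^iF_l^*\otimes\operatorname{Sym}^{a-i}F_l^*$ with $i\ge1$. By induction on the total degree of the symmetric factors, we may assume that
$$
\mathcal E=\textstyle\bigwedge^{a_1}F_{l_1}^*\otimes\dots\otimes\bigwedge^{a_N}F_{l_N}^*,\qquad l_1\le\dots\le l_N\le k.
$$
If $N=0$, put $l_1=k$. The bundle $\bigwedge^bF_k^\perp$ is filtered by line bundles $L_\eta$, where $\eta\in\{0,1\}^d$ is supported in $\{k+1,\dots,d\}$. Fix such an $\eta$.

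Call $\nu$ *almost dominant* if $\nu_i\ge\nu_j-1$ whenever $i<j$. If such a $\nu$ has $\nu_i<\nu_{i+1}$, then the difference is $1$ and $s_i\nu$ is again almost dominant. So $\nu$ can be sorted into a dominant weight by swaps of adjacent entries that differ by $1$.

We prove the following claim by induction on $N$. Its case $\nu=0$ gives the proposition.

> If $\nu\in\mathbb Z_{\geq 0}^d$ is almost dominant and supported in $\{1,\dots,l_1\}$, then $L_{\nu+\eta}\otimes\mathcal E$ is acyclic.

If $N=0$, then $\nu+\eta$ is almost dominant. Sort it using Lemma 2.2 and apply Lemma 2.1.

Let $N>0$. Sorting $\nu$ uses only the $s_i$ with $i<l_1$, and $L_\eta\otimes\mathcal E$ does not involve these $F_i$. By Lemma 2.2 we may assume that $\nu$ is dominant. Now $\bigwedge^{a_1}F_{l_1}^*$ is filtered by line bundles $L_\epsilon$, where $\epsilon\in\{0,1\}^d$ is supported in $\{1,\dots,l_1\}$. Each $\nu+\epsilon$ is almost dominant, so the induction hypothesis applies to it and the remaining $N-1$ factors. ∎

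## 3. The Hermite filtration

For a point $x=(A,C)$, let $U_j(x)\subseteq V$ be the smallest $A$-stable subspace containing $c_1,\dots,c_j$. Thus $U_m(x)$ is the row space of $\mathsf K$. Put $h(x)=(\dim U_1(x),\dots,\dim U_m(x))$. This vector lies in
$$
\mathcal H=\{h\in\mathbb Z^m:0\le h_1\le\dots\le h_m\le d\},
$$
which we order componentwise. For $h\in\mathcal H$ put $h_0=0$, $h_{m+1}=d$ and $n_j=h_j-h_{j-1}$. Define
$$
Z_h=\{(A,C,G_1\subseteq\dots\subseteq G_m):\ \dim G_j=h_j,\ G_jA\subseteq G_j,\ c_j\in G_j\},
$$
and put $G_0=0$, $G_{m+1}=V$. This is a vector bundle over a partial flag variety $\mathrm{Fl}_h$. It has dimension $d^2+h_1+\dots+h_m$ and is projective over $\operatorname{Spec}R$. Note that $Z^r=Z_{(r,\dots,r)}$.

**The image of $Z_h$ is $\{x:h(x)\le h\}$.** Indeed, if $(x,G)\in Z_h$, then $U_j(x)\subseteq G_j$. Conversely, if $h(x)\le h$, refine $U_\bullet(x)$ to a complete $A$-stable flag $F_\bullet$ and take $G_j=F_{h_j}$.

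Let $\Sigma_h=\Bbbk[t_1,\dots,t_d]^{S_{n_1}\times\dots\times S_{n_{m+1}}}$. It maps to $H^0(Z_h,\mathcal O)$ through the coefficients of the characteristic polynomials $g_j$ of $A$ on $G_j/G_{j-1}$. These polynomials are monic and $g_1\cdots g_{m+1}=\det(t-A)$. Division with remainder therefore shows:

$$
\text{the coefficients of any one }g_j\text{ are polynomials over }R\text{ in those of the others.}\tag{1}
$$

**Proposition 3.1.** *Let $h\in\mathcal H$ and $r=h_m$.*

1. *Every tensor product of the line bundles $\det G_j^*$, including $\mathcal O$, is acyclic on $Z_h$.*
2. *The map $R\otimes\Sigma_h\to H^0(Z_h,\mathcal O)$ is surjective.*
3. *The map $R\otimes\Sigma_h\otimes\bigwedge^rV^*\to H^0(Z_h,\det G_m^*)$ is surjective.*

*Proof.* We first prove the analogous statements, with $\Bbbk[t_1,\dots,t_d]$ in place of $\Sigma_h$, on
$$
\widetilde Z=\{(A,C,F_\bullet):(A,F_\bullet)\in Y,\ c_j\in F_{h_j}\text{ for all }j\}.
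$$
Consider the sheaves of algebras on $Y$
$$
\mathcal S_j=\bigotimes_{l\le j}\operatorname{Sym}F_{h_l}^*\ \otimes\ (\operatorname{Sym}V^*)^{\otimes(m-j)}\qquad(0\le j\le m).
$$
Then $\widetilde Z=\operatorname{Spec}_Y\mathcal S_m$, so statement 1 on $\widetilde Z$ follows from Proposition 2.3.

The kernel of $\mathcal S_{j-1}\to\mathcal S_j$ has a Koszul resolution by the sheaves $\mathcal S_{j-1}\otimes\bigwedge^bF_{h_j}^\perp$ with $b\ge1$. These are acyclic by Proposition 2.3, since $h_l\le h_j$ for $l<j$. Hence $H^0(\mathcal S_0)\to H^0(\mathcal S_m)$ is surjective. With Lemma 2.1, this gives statement 2 on $\widetilde Z$.

The kernel of $\bigwedge^rV^*\to\det F_r^*$ is filtered by the bundles $\bigwedge^{r-b}F_r^*\otimes\bigwedge^bF_r^\perp$ with $b\ge1$. Their tensor products with $\mathcal S_m$ are acyclic. This gives statement 3 on $\widetilde Z$.

Now consider the forgetful map $f:\widetilde Z\to Z_h$. Locally on $Z_h$, it is a smooth base change of $\prod_jY_{n_j}\to\prod_j\mathfrak{gl}_{n_j}$. By Lemma 2.1, $R^pf_*\mathcal O=0$ for $p>0$, and the map
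$$
\mathcal O_{Z_h}\otimes_{\Sigma_h}\Bbbk[t_1,\dots,t_d]\longrightarrow f_*\mathcal O_{\widetilde Z}
$$
is surjective. Its source is free of rank $\prod n_j!$, which is the number of points in a general fibre of $f$. So the map is an isomorphism. For every line bundle $\mathcal L$ on $Z_h$ we obtain
$$
H^p(\widetilde Z,f^*\mathcal L)=H^p(Z_h,\mathcal L)\otimes_{\Sigma_h}\Bbbk[t_1,\dots,t_d].
$$
All three statements now descend by faithful flatness. ∎

We will use the following identity three times. For an endomorphism $\beta$ of a free module, let $e_k(\beta)$ be the coefficient of $u^k$ in the operator $\bigwedge^N(1+u\beta)$. Then
$$
(v_1\wedge\dots\wedge v_N)\,e_k(\beta)=\sum_{\epsilon\in\{0,1\}^N,\ |\epsilon|=k}v_1\beta^{\epsilon_1}\wedge\dots\wedge v_N\beta^{\epsilon_N}.\tag{2}
$$
If the module has rank $N$, the $e_k(\beta)$ are scalars. Up to sign they are the coefficients of the characteristic polynomial of $\beta$.

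Define two ideals.

* $J_h\subseteq R$ is generated by the minors of size $h_m$ that use, for each $j\le m$, exactly $n_j$ rows from $c_j,c_jA,c_jA^2,\dots$. By Cayley–Hamilton it suffices to use rows of $\mathsf K$. For $h=0$ we have $J_h=R$.
* $M_h\subseteq H^0(Z_h,\mathcal O)$ consists of the functions vanishing at all points $(x,G)$ with $h(x)\ne h$.

**Lemma 3.2.**

1. *The ideal $J_h$ vanishes at $x$ unless $h(x)\ge h$.*
2. *We have $M_h\cong H^0(Z_h,\det G_m^*)\big(-\sum_{j\le m}\binom{n_j+1}2\big)$.*
3. *Pullback to $Z_h$ maps $J_h$ onto $M_h$.*

*Proof.* For part 1, note that each generator of $J_h$ has $h_j$ rows lying in $U_j(x)$.

For part 2, let $\delta_j$ be the section $c_j\wedge c_jA\wedge\dots\wedge c_jA^{n_j-1}$ of $\det(G_j/G_{j-1})$, and put $\delta=\delta_1\cdots\delta_m\in H^0(Z_h,\det G_m)$. We have $\delta(x,G)\neq0$ exactly when each $c_j$ is a cyclic vector of $G_j/G_{j-1}$. This is equivalent to $h(x)=h$.

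The zero scheme of $\delta$ is reduced. Indeed, after trivializing the flag locally, the $\delta_j$ are polynomials in disjoint sets of fibre coordinates. Each has the form $\det(c,c\alpha,\dots,c\alpha^{N-1})$ for a generic vector $c$ and a generic $N\times N$ matrix $\alpha$. This homogeneous polynomial is squarefree, because its restriction to diagonal $\alpha$ is the nonzero squarefree polynomial $\prod_i c^{(i)}\prod_{i<l}(\alpha_{ll}-\alpha_{ii})$, where the $c^{(i)}$ are the coordinates of $c$. Therefore $M_h=\delta\cdot H^0(Z_h,\det G_m^*)$, which proves part 2.

For part 3, let $M'$ be the image of $J_h$. It lies in $M_h$ by part 1. By Proposition 3.1(3), $M_h$ is generated over $R\otimes\Sigma_h$ by the coordinates of $\delta$ under the inclusion $\det G_m\subseteq\bigwedge^{h_m}V$. These coordinates are minors belonging to $J_h$. So it suffices to show that $M'$ is stable under $\Sigma_h$.

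Take the rows of a generator of $J_h$. On $Z_h$, their wedge lies in $\det G_m=\bigotimes_{j\le m}\det(G_j/G_{j-1})$, and it is the product of the wedges of the $m$ groups of rows. Apply (2) to the $j$th group in $G_j/G_{j-1}$. This shows that $M'$ is stable under the coefficients of $g_j$ for $j\le m$. By (1), it is stable under $\Sigma_h$. ∎

For a down-closed subset $\Gamma\subseteq\mathcal H$, put $X_\Gamma=\{x:h(x)\in\Gamma\}$. Let $P_\Gamma\subseteq R$ be the ideal of all polynomials vanishing on $X_\Gamma$.

**Theorem 3.3.** *We have $P_\Gamma=\sum_{h\notin\Gamma}J_h$. If $h$ is minimal in $\mathcal H\setminus\Gamma$, then $P_\Gamma/P_{\Gamma\cup\{h\}}\cong M_h$.*

*Proof.* Let $h$ be minimal in $\mathcal H\setminus\Gamma$. Every $h'<h$ lies in $\Gamma$, so pullback to $Z_h$ maps $P_\Gamma$ into $M_h$. The kernel is $P_{\Gamma\cup\{h\}}$, by the description of the image of $Z_h$. By Lemma 3.2, the ideal $J_h$ is contained in $P_\Gamma$ and maps onto $M_h$.

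This proves the second assertion and shows that $P_\Gamma=J_h+P_{\Gamma\cup\{h\}}$. The first assertion follows by descending induction on $\Gamma$, starting from $P_{\mathcal H}=0$. ∎

## 4. Proof of Theorem A

**Primeness.** Take $\Gamma=\{h:h_m<r\}$. Theorem 3.3 gives $P_\Gamma=\sum_{l\ge r}I_l=I_r$. The set $X_\Gamma=X_{r-1}$ is the image of the irreducible variety $Z^{r-1}$. Hence $I_r$ is prime.

The same theorem shows, for $0\le r\le d$:

$$
I_r/I_{r+1}\text{ has a filtration whose quotients are the }M_h\text{ with }h_m=r,\text{ each once.}\tag{3}
$$

**Generation.** Extend $\mathsf K$ by the rows $c_jA^i$ for all $i$. For a sequence $\rho$ of $r$ row indices, let $w_\rho\in R\otimes\bigwedge^rV$ be the wedge of those rows. Its coordinates are the corresponding minors.

Suppose $\rho$ is strictly increasing and $\rho_i-\rho_{i-1}>m$ for some $i$. Let $\epsilon^0$ be the indicator vector of $\{i,\dots,r\}$, and put $k=r-i+1$ and $\sigma=\rho-m\epsilon^0$. Then $\sigma$ is positive and strictly increasing. By (2),
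$$
w_\rho=w_\sigma\,e_k(A)-\sum_{|\epsilon|=k,\ \epsilon\ne\epsilon^0}w_{\sigma+m\epsilon}.
$$
Here $e_k(A)$ is an $R$-linear operator. Every index sequence on the right has a smaller sum of squares than $\rho$. Induction on that sum shows that the listed minors generate $I_r$.

**Minimality.** We first record a computation. Suppose $A$ is a diagonal matrix with distinct entries in a field. By Vandermonde, invertible row operations turn the rows $c_j,c_jA,\dots,c_jA^{d-1}$ into $c_{j1}e_1,\dots,c_{jd}e_d$. So the $r\times r$ minors have the same linear span as the $\binom drm^r$ monomials
$$
c_{j_1p_1}\cdots c_{j_rp_r},\qquad p_1<\dots<p_r.\tag{4}
$$

All listed generators have degree $r$ in $C$. If one were redundant, the part of $I_r$ of degree $r$ in $C$ would be generated over $\Bbbk[A]$ by fewer than $\binom drm^r$ elements. Specializing $A$ as above gives a contradiction. ∎

**Remark.** Let $\mathsf K_j$ be the Kalman matrix formed from $c_1,\dots,c_j$. Apply Theorem 3.3 to $\Gamma=\{h':h'\le h\}$ and use Laplace expansion. This shows more generally that, for every $h\in\mathcal H$, the minors of size $h_j+1$ of $\mathsf K_j$, for $1\le j\le m$, together generate a prime ideal.

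## 5. Proofs of Theorems C(1) and B(1)

**Lemma 5.1.** *Let $\mathcal L$ be $\mathcal O$ or $\det G_m^*$. Then $H^0(Z_h,\mathcal L)$ is a Cohen–Macaulay $R$-module of projective dimension $\sum_{j\le m}(d-h_j)$ and regularity $\dim\mathrm{Fl}_h$.*

*Proof.* The variety $Z_h$ is the total space of $\mathfrak p\oplus G_1\oplus\dots\oplus G_m$, where $\mathfrak p$ is the bundle of endomorphisms preserving the flag. This sum has rank $b=\dim Z_h-\dim\mathrm{Fl}_h$. Since $\det\mathfrak p=\omega_{\mathrm{Fl}_h}$, the graded canonical bundle of $Z_h$ is
$$
\omega_{Z_h}=\Big(\bigotimes_{j\le m}\det G_j^*\Big)(-b).
$$
By Proposition 3.1(1), both $\mathcal L$ and $\mathcal L^{-1}\otimes\omega_{Z_h}$ are acyclic. Put $M=H^0(Z_h,\mathcal L)$ and $c=\dim R-\dim Z_h=\sum_{j\le m}(d-h_j)$. Duality for the projective morphism $Z_h\to\operatorname{Spec}R$ (see also [W, §5.1]) gives
$$
\operatorname{Ext}^p_R(M,\omega_R)=H^{p-c}(Z_h,\mathcal L^{-1}\otimes\omega_{Z_h}).
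$$
This vanishes for $p\ne c$. So $M$ is Cohen–Macaulay of codimension and projective dimension $c$.

The canonical module of $M$ begins in degree exactly $b$, because every product of the $\det G_j^*$ has nonzero sections on $\mathrm{Fl}_h$. By local duality, $\operatorname{reg}M=\dim Z_h-b=\dim\mathrm{Fl}_h$. ∎

**Proof of Theorem C(1).** The projective morphism $Z^r\to X_r$ is an isomorphism over the nonempty open set where $\operatorname{rank}\mathsf K=r$; the inverse is given by the row space. Since $Z^r$ is smooth, $N_r=H^0(Z^r,\mathcal O)$. Now apply Proposition 3.1(1) and Lemma 5.1. ∎

In particular, $X_r$ has codimension $m(d-r)$.

**Projective dimension.** By (3), the ideal $I_{r+1}$ is filtered by the $M_h$ with $h_m\ge r+1$. By Lemmas 3.2 and 5.1, these have projective dimension at most $dm-r-1$. Hence $\operatorname{pd}O_r\le dm-r$.

For the reverse inequality, make the flat base change $R\to\overline{\Bbbk(A)}[C]$. Diagonalize $A$ and change the coordinates of $C$ accordingly. By (4), $I_{r+1}$ becomes the Stanley–Reisner ideal of the complex $\Delta$ whose faces are the sets of entries of $C$ that meet at most $r$ columns.

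Projection to the first row retracts $\Delta$ onto the $(r-1)$-skeleton of a $(d-1)$-simplex. As $r<d$, it follows that $\widetilde H_{r-1}(\Delta)\ne0$. Since $\Delta$ is a complex on $dm$ vertices, Hochster's formula [MS, Corollary 5.12] gives a nonzero Betti number of the quotient ring in homological degree $dm-r$.

Thus $\operatorname{pd}O_r=dm-r$. This equals the codimension $m(d-r)$ exactly when $m=1$ or $r=0$.

**Regularity.** Put $\varrho(k)=dk-\binom k2$, so that $\varrho(k)-\varrho(k-1)=d-k+1$. If $h_m=k$, Lemmas 3.2 and 5.1 give
$$
\operatorname{reg}M_h=\sum_{j\le m}\binom{n_j+1}2+\sum_{i<j\le m}n_in_j+k(d-k)=\binom{k+1}2+k(d-k)=\varrho(k).
$$
By (3), $\operatorname{reg}O_r\le\varrho(r)$. Equality is clear for $r=0$.

Let $1\le r<d$, and suppose first that $m=1$. The exact sequence $0\to M_{(r)}\to O_r\to O_{r-1}\to0$ gives
$$
\varrho(r)\le\max\{\operatorname{reg}O_r,\ \varrho(r-1)+1\}.
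$$
Since $\varrho(r-1)+1<\varrho(r)$, we get $\operatorname{reg}O_r=\varrho(r)$.

For general $m$, grade $R$ also by the degree in $c_2,\dots,c_m$. The degree zero part of the minimal free resolution of $O_r$ is the minimal free resolution of the corresponding ring for $m=1$. Hence $\operatorname{reg}O_r\ge\varrho(r)$ for all $m$. This proves Theorem B(1). ∎

## 6. Proofs of Theorems C(2) and B(2)

### A model for the normalizations

The construction below is in the spirit of the alternating complexes for multiple-point spaces in [GM].

Let $E=R[t]/\det(t-A)$, where $t$ has the same degree as the entries of $A$. For a point $x$, let $g_x$ be the characteristic polynomial of $A$ on $V/U_m(x)$, and put $E_x=\Bbbk[t]/(g_x)$. Every $\omega\in\bigwedge^j_RE$ has a value $\omega(x)\in\bigwedge^jE_x$. Define
$$
\mathcal B_j=\Big(\textstyle\bigwedge^j_RE\Big)\Big/\{\omega:\omega(x)=0\text{ for all }x\}.
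$$
Let $\mathcal B_j^\Gamma\subseteq\mathcal B_j$ consist of the elements whose values vanish on $X_\Gamma$.

Fix $h\in\mathcal H$ and put $e=d-h_m$. Let $\Theta_e$ be the $\Bbbk$-span of $1,t,\dots,t^{e-1}$. Pulling back to $Z_h$ and reducing modulo $g_{m+1}$ defines a homogeneous map
$$
\phi_h:\textstyle\bigwedge^j_RE\to H^0(Z_h,\mathcal O)\otimes\bigwedge^j\Theta_e.
$$
At a point $(x,G)$, the polynomial $g_{m+1}$ divides $g_x$, and the value of $\phi_h(\omega)$ is the image of $\omega(x)$. If $h(x)=h$, the two values agree. In particular, $\phi_h$ factors through $\mathcal B_j$.

**Lemma 6.1.** *If $h$ is minimal in $\mathcal H\setminus\Gamma$, then $\phi_h$ induces an isomorphism*
$$
\mathcal B_j^\Gamma/\mathcal B_j^{\Gamma\cup\{h\}}\cong M_h\otimes\textstyle\bigwedge^j\Theta_{d-h_m}.
$$

*Proof.* By the description of its values, $\phi_h$ maps $\mathcal B_j^\Gamma$ into the right side, with kernel $\mathcal B_j^{\Gamma\cup\{h\}}$. By Lemma 3.2, the elements $f\cdot t^{i_1}\wedge\dots\wedge t^{i_j}$ with $f\in J_h$ lie in $\mathcal B_j^\Gamma$, and their images span the right side. ∎

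**Lemma 6.2.** *For $0\le j\le d$ we have $\mathcal B_j\cong N_{d-j}\big(-\binom j2\big)=B_j$.*

*Proof.* Take $\phi=\phi_{(d-j,\dots,d-j)}$. Its target is the free $N_{d-j}$-module on $1\wedge t\wedge\dots\wedge t^{j-1}$, an element of degree $\binom j2$.

The image of $\phi$ is an $R$-submodule containing this element. By (2), applied to multiplication by $t$, the image is stable under the coefficients of $g_{m+1}$. By (1) and Proposition 3.1(2), $\phi$ is surjective.

Suppose $\phi(\omega)=0$. Let $x$ be a point at which $A$ has distinct eigenvalues. Then $E_x$ is a product of copies of $\Bbbk$, so
$$
\textstyle\bigwedge^jE_x=\bigoplus_g\bigwedge^j\big(\Bbbk[t]/(g)\big),
$$
where $g$ runs over the monic divisors of $g_x$ of degree $j$. Each such $g$ is the characteristic polynomial of $A$ on $V/G$ for some $(x,G)\in Z^{d-j}$. Hence $\omega(x)=0$.

Points at which $A$ has distinct eigenvalues are dense in every $Z_h$. So $\phi_h(\omega)=0$ for all $h$, and therefore $\omega(x)=0$ for all $x$. ∎

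### Proof of Theorem C(2)

Define $\partial(\omega\otimes f)=\sum_{i<s}(t^i\wedge\omega)\otimes y_if$. This gives a complex, modelled on the dual Eagon–Northcott complex:
$$
R\big(-\tbinom s2\big)\longrightarrow\mathcal B_s\xrightarrow{\ \partial\ }\mathcal B_{s+1}\otimes W\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }\mathcal B_d\otimes\operatorname{Sym}^{d-s}W\to0.\tag{5}
$$
The first map sends $1$ to $\theta=1\wedge t\wedge\dots\wedge t^{s-1}$. Under Lemma 6.2 it is the natural map $R\to N_{d-s}$, whose kernel is $I_{d-s+1}$ by Theorem A. It remains to prove that (5) is exact at every term after the first.

Choose a maximal chain of down-closed sets from $\emptyset$ to $\mathcal H$, and filter (5) by the modules $P_\Gamma$ and $\mathcal B_j^\Gamma$. By Theorem 3.3 and Lemma 6.1, the successive quotients are the complexes
$$
M_h\to M_h\otimes\textstyle\bigwedge^s\Theta_e\to M_h\otimes\bigwedge^{s+1}\Theta_e\otimes W\to\cdots,\qquad e=d-h_m.\tag{6}
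$$
It suffices to show that (6) is exact after its first term. If $e<s$, all those terms are zero.

If $e\ge s$, then $1,t,\dots,t^{s-1}$ belong to the basis of $\Theta_e$. So (6) is $M_h$ tensored with a complex of vector spaces. The full Koszul complex $(\bigwedge\Theta_e\otimes\operatorname{Sym}W,\partial)$ is the tensor product of the $s$ complexes
$$
\Bbbk[y_i]\xrightarrow{\ y_i\ }\Bbbk[y_i]\,t^i
$$
with $\bigwedge\langle t^s,\dots,t^{e-1}\rangle$. Its cohomology is therefore $\theta\wedge\bigwedge\langle t^s,\dots,t^{e-1}\rangle$, lying in $\operatorname{Sym}^0W$. The strand $\bigoplus_a\bigwedge^{s+a}\Theta_e\otimes\operatorname{Sym}^aW$ thus has cohomology $\Bbbk\theta$. Hence (6) is exact. ∎

### Proof of Theorem B(2)

The filtrations and isomorphisms above respect the bigrading. Write $\kappa(M)$ for the bigraded Hilbert series of $M$ multiplied by $(1-q)^{d^2}(1-z)^{dm}$. Statement (3) and Lemmas 6.1 and 6.2 give
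$$
\sum_{j=0}^d(-u)^jq^{\binom j2}\kappa(N_{d-j})=\sum_{k=0}^d\kappa(I_k/I_{k+1})\prod_{i=0}^{d-k-1}(1-uq^i).\tag{7}
$$
We show that the left side is $D(u)$.

Let $\mathrm{Gr}$ be the Grassmannian of subspaces $G\subseteq V$ of codimension $j$. In $\operatorname{Spec}R\times\mathrm{Gr}$, the variety $Z^{d-j}$ is cut out by a regular section of $\mathcal Hom(G,V/G)\oplus(V/G)^{\oplus m}$. The Koszul complex and Theorem C(1) give
$$
\kappa(N_{d-j})=\sum_{a,b}(-q)^a(-z)^b\,\chi\Big(\mathrm{Gr},\ \textstyle\bigwedge^a(G\otimes G^\perp)\otimes\bigwedge^b\big((G^\perp)^{\oplus m}\big)\Big).
$$
Let $\xi_1,\dots,\xi_d$ be the characters of the diagonal torus on $V^*$. By the torus localization formula, $\kappa(N_{d-j})$ is the value at $\xi=(1,\dots,1)$ of the Laurent polynomial
$$
\sum_{|T|=j}\ \prod_{i\in T,\ l\notin T}\frac{\xi_l-q\xi_i}{\xi_l-\xi_i}\ \prod_{i\in T}(1-z\xi_i)^m,
$$
where $T$ runs over subsets of $\{1,\dots,d\}$.

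We sum over $j$ as for Macdonald's operators [M, VI.3]. Replacing $\xi_i$ by $q\xi_i$ for all $i\in T$ multiplies the Vandermonde determinant $\det(\xi_i^b)$ by
$$
q^{\binom{|T|}2}\prod_{i\in T,\ l\notin T}\frac{\xi_l-q\xi_i}{\xi_l-\xi_i}.
$$
By multilinearity in the rows, the left side of (7) is therefore
$$
\lim_{\xi\to(1,\dots,1)}\frac{\det\big(\xi_i^b\,(1-uq^b(1-z\xi_i)^m)\big)_{1\le i\le d,\ 0\le b<d}}{\det(\xi_i^b)_{1\le i\le d,\ 0\le b<d}}.
$$
Taking divided differences of the rows shows that this limit is $D(u)$.

The products on the right of (7) have distinct degrees in $u$. Hence $\gamma_k=\kappa(I_k/I_{k+1})$, and summing over $k\le r$ gives the formula. Finally, $D(1)=\gamma_d$ and $\sum_k\gamma_k=\kappa(R)=1$. ∎

## 7. Proof of Theorem D

We follow the degree comparison used in [OS] for $d=2$. Let $J$ be the ideal generated by the listed monomials. They are squarefree, since $p_{k+1}>k$.

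**The inclusion $J\subseteq\operatorname{in}(I_2)$.** The quadrics are leading terms of $2\times2$ minors of $C$. For the other monomials, let $A_l$ be the $l$th row of $A$. Take the minor on the columns $p_1,\dots,p_{k+1}$ of the matrix with rows $A_1,\dots,A_{k-1},c_jA,c_i$. It lies in $I_2$, by Laplace expansion along the last two rows. It equals
$$
\sum_{l\ge k}c_{jl}\det(A_1,\dots,A_{k-1},A_l,c_i)_{p_1,\dots,p_{k+1}},
$$
so its leading monomial is $a_{1p_1}\cdots a_{kp_k}c_{jk}c_{ip_{k+1}}$.

**The facets of the complex of $J$.** Write a set of variables as $\sigma_A\cup\sigma_C$. Let $k\le l$ be the first and last columns met by $\sigma_C$; if $\sigma_C$ is empty, take $k=l=1$. The set is a face of the Stanley–Reisner complex of $J$ exactly when both of the following hold.

1. $\sigma_C$ lies on a lattice path in $C$ from position $(m,k)$ to position $(1,l)$, with steps up and to the right.
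2. $\sigma_A$ contains no set $\{a_{1p_1},\dots,a_{kp_k}\}$ with $p_1<\dots<p_k<l$.

The generators of $J$ that use other columns met by $\sigma_C$ impose conditions implied by 2.

There are $\binom{m-1+l-k}{l-k}$ paths as in 1, each with $m+l-k$ entries. The sets excluded in 2 are the main diagonals of the maximal minors of a generic $k\times(l-1)$ matrix. The ideal they generate is the initial ideal of those minors, and it is unmixed of codimension $l-k$ and degree $\binom{l-1}{k-1}$ [HT]. For $l=k$ it is the zero ideal, and the same formulas hold.

So every facet has $(m+l-k)+d^2-(l-k)=d^2+m=\dim X_1$ elements. The number of facets is
$$
\sum_{1\le k\le l\le d}\binom{l-1}{k-1}\binom{m-1+l-k}{l-k}
=\sum_{a=0}^{d-1}\binom d{a+1}\binom{m-1+a}a
=[v^{d-1}]\frac{(1+v)^d}{(1-v)^m}.
$$

**Conclusion.** In characteristic $0$ this number is $\deg X_1$, by [OS, end of §5]. By Theorem B(2), the degree of $I_2$ does not depend on the field. So the unmixed radical ideal $J$ is contained in $\operatorname{in}(I_2)$ and has the same dimension and degree. A strictly larger ideal would have smaller dimension or smaller degree. Hence $J=\operatorname{in}(I_2)$. ∎

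For $d=3$ and $m=2$, the minimal generators of $J$ are $3$ quadrics, $9$ cubics and $3$ quartics. This agrees with the computation for $\mathcal K_{2,3,5}$ in [OS, §4].
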